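\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{example}{Example}[section]
\newtheorem{remark}[example]{Remark}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{definition}[example]{Definition}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\def\SS{{\mathfrak S}}
\def\HH{{\mathcal H}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\N{{\mathbb N}}
\def\TT{{\mathbb T}}

\begin{document}
\title{Gram determinants and aspherical values for vector valued Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper extends in two directions the hook-length formula of Dunkl and Luque for the norm of the minimal symmetric vector valued Macdonald polynomial. First we compute the determinant of their bilinear form in every degree and for every symmetry type, as a product over rim hooks. Secondly we turn the hook product of a column into an identity in the double affine Hecke algebra: over any commutative ring, the scalars in the two-sided ideal of the symmetrizer are exactly the multiples of $\prod_{1\le a<b\le N}(q^a-s^b)$. This gives all the aspherical values, including roots of unity and positive characteristic. We also find the corresponding formula for any pair of parabolic symmetrizers.
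\end{abstract}

\section{Introduction}
Let $\lambda$ be a partition of $N$. The polynomials in $N$ variables with values in the corresponding module of the Hecke algebra form a space $\mathcal M_\lambda$, on which Dunkl and Luque \cite{DL} defined a bilinear form depending on two parameters $q,s$. The symmetric polynomials first occur in degree $\sum_i(i-1)\lambda_i$, where they span a line. The study in \cite{DL} ends with the value of the form on that line. Up to a factor depending only on $s$, it is
\begin{equation}\label{hook}
\prod_{\square\in\lambda}\bigl(qs^{-{\rm hook}(\square)};q\bigr)_{{\rm leg}(\square)} .
\end{equation}

We show that (\ref{hook}) is the lowest case of a formula valid in all degrees. Theorem \ref{det} gives the determinant of the form on the polynomials of any degree which are symmetric under any Young subgroup. Its factors are indexed by the ways of moving a rim hook of $\lambda$.

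The hook-length formula was proposed in \cite{DL} as a step toward the aspherical modules, those which contain no symmetric vector. We find all the parameters for which such modules exist. For $\lambda=(1^N)$ the product (\ref{hook}) equals, up to a unit,
\[
\Theta=\prod_{1\le a<b\le N}(q^a-s^b).
\]
Theorem \ref{main} states that the annihilator of the quotient of the double affine Hecke algebra by the symmetrizer is generated by $\Theta$. The ground ring and the units $q,s$ are arbitrary, and no factor of $\Theta$ can be omitted, even a repeated one.

Section 2 collects the definitions and the results which we quote. Section 3 contains the determinant, and deduces for each $\lambda$ the values at which the form degenerates. In Section 4 we construct elements of the ideals generated by symmetrizers, starting from the case $N=2$. In Section 5 we prove that these elements are optimal. The last section compares the results with earlier work.

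\section{Double affine Hecke algebra}
\subsection{Definitions and basic properties}
We keep the conventions of \cite{DL}; in particular operators act on the right. Let $N\ge2$ and let $q,s$ be units of a commutative ring $R$. The $R$-algebra $\HH$ is generated by $T_1,\dots,T_{N-1}$, by $w^{\pm1}$ and by commuting elements $x_1^{\pm1},\dots,x_N^{\pm1}$. The $T_i$ satisfy the braid relations, and
\begin{gather*}
(T_i+1)(T_i-s)=0,\qquad T_ix_iT_i=sx_{i+1},\qquad T_ix_j=x_jT_i\quad(j\ne i,i+1),\\
T_{i+1}w=wT_i,\qquad T_1w^2=w^2T_{N-1},\qquad x_{i+1}w=wx_i,\qquad x_1w=qwx_N .
\end{gather*}
The Cherednik and Dunkl elements are
\begin{align*}
\xi_N&=T_{N-1}^{-1}\cdots T_1^{-1}w,&\xi_i&=s^{-1}T_i\xi_{i+1}T_i,\\
D_N&=(1-\xi_N)x_N^{-1},&D_i&=s^{-1}T_iD_{i+1}T_i .
\end{align*}
The $\xi_i$ commute, and the products $\xi^\alpha T_\sigma x^\beta$ with $\alpha,\beta\in\Z^N$ and $\sigma\in\SS_N$ form a basis of $\HH$ \cite{Ch}. The $\xi_i^{-1}$ satisfy the same relations with the $T_j$ as the $x_i$ do. A Laurent polynomial in the $x_j$, or in the $\xi_j$, commutes with $T_i$ when it is invariant under $s_i=(i,i+1)$. By Baker and Forrester \cite{BF} (see the appendix of \cite{DL}), the $D_i$ commute and satisfy the same relations with the $T_j$ and $w$ as the $x_i^{-1}$ do.

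We denote by $\HH^+$ the subalgebra generated by the $T_i$, $w^{\pm1}$, $x_i$ and $D_i$. It is the part of $\HH$ which acts on $\mathcal M_\lambda$ in \cite{DL}. Set $[n]=1+s+\dots+s^{n-1}$, $[n]!=[1]\cdots[n]$, and
\[
R_0=\Z[q^{\pm1},s^{\pm1}],\qquad R_1=R_0\bigl[1/[N]!\bigr].
\]
An identity proved over $R_0$ holds over any $R$. An identity proved over $R_1$ holds whenever $[N]!$ is invertible.

\subsection{Symmetrizers}\label{symm}
A composition $\alpha$ of $N$ divides $\{1,\dots,N\}$ into intervals, called its blocks. Put
\[
S_\alpha=\sum_{\sigma\in\SS_\alpha}T_\sigma,\qquad e_\alpha=S_\alpha\Big/\prod_i[\alpha_i]!,
\]
the idempotent $e_\alpha$ being defined over $R_1$. A vector $f$ is {\bf $\alpha$-symmetric} if $fT_i=sf$ for all $s_i\in\SS_\alpha$. For $\alpha=(N)$ we say symmetric.

The algebra generated by the $T_i$ and $x_j^{\pm1}$ acts faithfully on $R_0[x^{\pm1}]$ by
\[
fT_i=b_i\,(f-f^{s_i})+sf^{s_i},\qquad b_i=\frac{(1-s)x_{i+1}}{x_i-x_{i+1}}.
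\]
In this representation $S_n$ is the Hall--Littlewood symmetrizer \cite[\S5.5]{M2}:
\begin{equation}\label{HL}
fS_n=\sum_{\sigma\in\SS_n}\Bigl(f\prod_{i<j\le n}\frac{x_i-sx_j}{x_i-x_j}\Bigr)^{\sigma}.
\end{equation}

For a partition $\mu$ of $N$ put
\[
m_\mu(a)=\sum_i\min(\mu_i,a),
\]
the number of cells in its first $a$ columns. The dominance relation $\mu\preceq\nu$ means that $m_\mu(a)\ge m_\nu(a)$ for all $a$.

Define the Murphy elements by $L_1=1$ and $L_{j+1}=s^{-1}T_jL_jT_j$, and let $c(\square)$ be the content of a cell. We use the following classical facts (see \cite[Ch.~3]{Mat}). Over $R_1$ the finite Hecke algebra is the product of the matrix algebras ${\rm End}(V_\gamma)$. The module $V_\gamma$ has a seminormal basis indexed by standard tableaux, on which $L_j$ acts by $s^{c(\square)}$, where $\square$ is the cell containing $j$. If two standard tableaux differ by $s_i$, then each basis vector is obtained from the other by an element of $R_1+R_1T_i$. Finally $V_\gamma S_\mu\ne0$ exactly when $\gamma\succeq\mu$, and $V_\mu S_\mu$ is spanned by the tableau filled row by row. In particular, over $R_1$ the ideal generated by $S_\mu$ contains $S_\nu$ for all $\nu\succeq\mu$.

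\subsection{Vector valued polynomials and the bilinear form}
The algebra $\HH^+$ acts on $\mathcal M_\lambda=R_1[x]\otimes V_\lambda$ by
\begin{align*}
(f\otimes\TT)T_i&=b_i(f-f^{s_i})\otimes\TT+f^{s_i}\otimes\TT T_i,\\
(f\otimes\TT)w&=f(qx_N,x_1,\dots,x_{N-1})\otimes\TT T_1\cdots T_{N-1}.
\end{align*}
The same formulae make $\HH$ act on Laurent polynomials. Here, as in \cite{DL}, the basis vectors $\TT$ are the reverse standard tableaux. We write $\mathcal M_\lambda(d)$ for the component of degree $d$.

A star denotes the substitution $(q,s)\mapsto(q^{-1},s^{-1})$. The form of \cite[\S6]{DL} pairs $\mathcal M_\lambda^*(d)$ with $\mathcal M_\lambda(d)$. It is perfect in degree $0$ and satisfies
\begin{equation}\label{form}
\langle Px_i,Q\rangle=\langle P,QD_i\rangle,\qquad
\langle PT_i^*,QT_i\rangle=\langle Pw^*,Qw\rangle=\langle P,Q\rangle .
\end{equation}

For $v\in\N^N$ let ${\rm rk}_v(i)=\#\{j:v_j>v_i\}+\#\{j\le i:v_j=v_i\}$, and let $v^+$ be the decreasing rearrangement of $v$. Write $v'\lhd v$ if $v'^+\prec v^+$, or if $v'^+=v^+$ and $v'$ is strictly dominated by $v$. Given $\TT$, let $c_i$ be the content of the cell containing ${\rm rk}_v(i)$. We need three results of \cite[\S\S2.4, 4, 6]{DL}, which hold over $\Q(q,s)$.
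\begin{enumerate}
\item The Macdonald polynomials $P_{v,\TT}$ form a basis of eigenvectors of the $\xi_i$, with distinct spectral vectors $\zeta=(q^{v_i}s^{c_i})_i$. This basis is orthogonal.
\item Up to a monomial factor in $q$ and $s$, $P_{v,\TT}$ is $x^v\otimes\TT R_v$ plus terms with exponents $v'\lhd v$. Here $R_v$ is a product of elements $T_i^{-1}$.
\item With $\omega(z)=(1-sz)(1-z/s)/(1-z)^2$, one has
\begin{equation}\label{norm}
\langle P_{v,\TT}^*,P_{v,\TT}\rangle=C\prod_i(qs^{c_i};q)_{v_i}\prod_{(i,j,a)}\omega(q^as^{c_i-c_j}).
\end{equation}
The last product is over the triples with $a\ge1$ and either $v_i-v_j>a$, or $v_i-v_j=a$ and $i<j$. The constant $C$ is a product of factors $\omega(s^m)$ with $2\le|m|<N$, so it is a unit of $R_1$.
\end{enumerate}

\section{Determinant of the bilinear form}
Fix a composition $\nu$ of $N$ with $r$ parts. We write $f\doteq g$ when $f/g\in\Q(s)^\times$. The action of the $T_i$ does not involve $q$, so the space $\mathcal M_\lambda(d)e_\nu$ of $\nu$-symmetric polynomials has a basis $(f_i)$ with coefficients in $\Q(s)$. The determinant
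\[
G_{\lambda\nu}(d)=\det\langle f_i^*,f_j\rangle
\]
is independent of this basis up to $\doteq$.

\subsection{An orthogonal basis}
Define an alphabet $y_0,y_1,\dots$ by $y_{rm+r-\beta}=u^mz_\beta$ for $m\ge0$ and $1\le\beta\le r$. For a column-strict tableau $T$ with entries in $\N$ put $y^T=\prod_\square y_{T(\square)}$. Let $K_{\lambda\nu}(d)$ be the coefficient of $u^dz^\nu$ in the Schur function $\mathsf s_\lambda(y)=\sum_Ty^T$; it is zero for $d<0$. Then
\begin{equation}\label{dim}
\dim\mathcal M_\lambda(d)e_\nu=K_{\lambda\nu}(d).
\end{equation}
Indeed this dimension is the trace of $e_\nu$ and can be computed at $s=1$. There $\mathcal M_\lambda$ is the $\SS_N$-module $\Q[x]\otimes V_\lambda$, whose graded Frobenius characteristic is $\mathsf s_\lambda[Z/(1-u)]$.

For $a\ge1$ define integers $E_{a,b}(T)$ by
\begin{equation}\label{Ea}
\begin{split}
E_a(T)=\sum_bE_{a,b}(T)t^b={}&\sum_{T(\square)\ge ar}t^{c(\square)}
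+(t^{-1}-1)\sum_{T(\square)-T(\square')\ge ar}t^{c(\square)-c(\square')}\\
&+(t-1)\sum_{T(\square)-T(\square')>ar}t^{c(\square)-c(\square')}.
\end{split}
\end{equation}
The next lemma adapts to an arbitrary $\nu$ the computation of symmetric norms in \cite{DG,DL}.

\begin{lemma}\label{basis}
With $T$ running over the column-strict tableaux of shape $\lambda$ such that $y^T=u^dz^\nu$, one has
\[
G_{\lambda\nu}(d)\doteq\prod_T\prod_{a\ge1}\prod_b(1-q^as^b)^{E_{a,b}(T)} .
\]
\end{lemma}
\begin{proof}
Let $\beta(i)$ be the number of the block containing $i$. Given $T$, form $v\in\N^N$ by placing one part $m$ in block $\beta$ for each entry $rm+r-\beta$, and by sorting each block in increasing order. Form $\TT$ by numbering the cells in decreasing order of their entries, equal entries being taken from right to left. The cell $\square_i$ numbered ${\rm rk}_v(i)$ then has entry $rv_i+r-\beta(i)$. Put $P=P_{v,\TT}$ and $f_T=Pe_\nu$.

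Equal entries of $T$ have distinct contents, so the $\zeta_i$ are distinct within each block. Write $T_i=\tau_i+b_i$; then $\tau_if=f^{s_i}\tau_i$ for any rational function $f$. Expanding $S_\nu$ in the $\tau_i$ introduces only denominators $x_i-x_j$ with $i,j$ in one block, and (\ref{HL}) gives the term belonging to the identity permutation. Now replace $x_i$ by $\xi_i^{-1}$. We find that $f_T$ is a combination of Macdonald polynomials with spectral vectors in $\zeta\SS_\nu$, in which $P$ has the coefficient
\[
\kappa=\frac1{\prod_i[\nu_i]!}\prod_{i<j,\ \beta(i)=\beta(j)}\frac{s\zeta_i-\zeta_j}{\zeta_i-\zeta_j}.
\]
Since $e_\nu^*$ and $e_\nu$ are adjoint, $\langle f_T^*,f_T\rangle=\kappa\langle P^*,P\rangle$.

The triples in (\ref{norm}) are those with $T(\square_i)-T(\square_j)>ar$. A factor of $\kappa$ with $v_i=v_j$ has $c_i>c_j$ and lies in $\Q(s)^\times$. The other factors correspond to the pairs with $T(\square_j)-T(\square_i)=ar$ for some $a\ge1$, and they equal $s(1-z/s)/(1-z)$ with $z=q^as^{c_j-c_i}$. Hence
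\[
\langle f_T^*,f_T\rangle\doteq\prod_{a,b}(1-q^as^b)^{E_{a,b}(T)}.
\]
The orbit $\zeta\SS_\nu$ determines the pairs $(T(\square),c(\square))$, and hence $T$. So the $f_T$ are orthogonal, and by (\ref{dim}) they form a basis.

It remains to compare this basis with one defined over $\Q(s)$. The vector $v$ is the least element of its orbit $O=v\SS_\nu$. Applying $T_i$ to a term with exponent $v'$ produces only the exponents $v'$, $v's_i$, and exponents with a smaller decreasing rearrangement. Therefore the exponents of $f_T$ lie in $O$ or in orbits with a smaller least element. Moreover the part of $f_T$ supported on $O$ comes only from the leading term of $P$, so it is a power of $q$ times a polynomial over $\Q(s)$. For a fixed $O$ these parts are independent, because by triangularity the projection onto $O$ is injective on the span of the $P_{v',\TT'}$ with $v'\in O$. Thus some maximal minor of the coefficient matrix of the $f_T$ is block triangular and lies in $q^{\Z}\Q(s)^\times$. The determinant $\delta$ of the change of basis lies there too, and $\delta\delta^*\doteq1$.
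\end{proof}

\subsection{Rim hook operators}
\begin{definition}
A {\bf move} of $\lambda$ is a pair of nonempty rim hooks $\rho=\lambda/\gamma$ and $\rho'=\mu/\gamma$ of the same size, for some partitions $\gamma,\mu$. The case $\rho'=\rho$ is allowed. We call $\mu$ the result of the move. We denote by $c(\rho)$ the least content in $\rho$, by ${\rm ht}(\rho)$ its number of rows minus one, and we set ${\rm sgn}(\rho,\rho')=(-1)^{{\rm ht}(\rho)+{\rm ht}(\rho')}$.
\end{definition}

In this subsection operators act on the left, on formal sums of partitions. Represent $\gamma$ by beads at the integers $\gamma_i-i+1$, $i\ge1$; the other integers are gaps. Moving a bead from $b$ to a gap $b+k$ with $k>0$ adds a rim hook with contents $b,\dots,b+k-1$, whose height is the number of beads passed.

For $j\ne0$ let $W_j(t)$ be the sum of all displacements of a bead $b$ to a gap $b+j$, with weight $t^b$ and a sign $-1$ for each bead passed. Let $W_0(t)$ multiply $\gamma$ by
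\[
\frac1{1-t^{-1}}+(t-1)\sum_{\square\in\gamma}t^{c(\square)} .
\]
Up to powers of $t$ these are the operators $\mathcal E_{-j}$ of Okounkov and Pandharipande \cite[\S2.2]{OP}, whose commutation relation gives
\[
[W_j(t),W_k(1)]=(t^k-1)W_{j+k}(t)\qquad(j\in\Z,\ k\ge1).
\]
By the Murnaghan--Nakayama and Pieri rules \cite{M1}, $\Gamma(y)=\exp\sum_{k\ge1}y^kW_k(1)/k$ adds a horizontal strip, with weight $y$ for each cell. Let $\theta$ be the shift $W_j\mapsto W_{j+1}$. Exponentiating the commutation relation, we get
\begin{equation}\label{conj}
\Gamma(y)W_j(t)\Gamma(y)^{-1}=\frac{1-ty\theta}{1-y\theta}\,W_j(t).
\end{equation}

\begin{proposition}\label{sum}
For $a\ge1$ one has
\[
\sum_Ty^TE_a(T)=\sum_{(\rho,\rho')}{\rm sgn}(\rho,\rho')\,t^{c(\rho)-c(\rho')}u^{a|\rho|}\,\mathsf s_\mu(y).
\]
The sums are over the column-strict tableaux of shape $\lambda$ and over the moves of $\lambda$.
\end{proposition}
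\begin{proof}
Write $W_j=W_j(t)$ and $\overline W_j=W_j(t^{-1})$. Put $\Gamma_m=\prod_{i\ge m}\Gamma(y_i)$ and $A^{(m)}=\Gamma_mA\Gamma_m^{-1}$ for any operator $A$. The vector $\Omega=\Gamma_0\emptyset=\sum_\mu\mathsf s_\mu(y)\mu$ enumerates the column-strict tableaux. Applying $W_0^{(m)}$ to it weights each tableau by the eigenvalue of $W_0$ on the shape formed by the entries less than $m$. Two such operators can be applied in succession if the smaller $m$ comes first. Grouping the terms of (\ref{Ea}) according to $m=T(\square)-ar$, we see that $\sum_Ty^TE_a(T)$ is the coefficient of $\lambda$ in
\begin{equation}\label{two}
\sum_{m\ge0}\frac{W_0^{(m+ar+1)}-W_0^{(m+ar)}}{t-1}\Bigl(\overline W_0^{(m+1)}-t\overline W_0^{(m)}\Bigr)\Omega .
\end{equation}

Set
\[
J_m(z)=\prod_{i\ge m}\frac{1-ty_iz}{1-y_iz},\qquad
F_m(z)=\sum_{k\ge1}F_{m,k}z^k=\frac{J_{m+1}(z)-J_m(z)}{t-1}=\frac{y_mzJ_{m+1}(z)}{1-y_mz}.
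\]
By (\ref{conj}), $W_0^{(m)}=J_m(\theta)W_0$. Also $y_{m+ar}=u^ay_m$. So the first factor in (\ref{two}) equals $\sum_ku^{ak}F_{m,k}W_k$.

For the second factor, (\ref{conj}) gives
\[
\overline W_j^{(m+1)}-t^{-1}y_m\overline W_{j+1}^{(m+1)}=\overline W_j^{(m)}-y_m\overline W_{j+1}^{(m)}.
\]
Take $j=-k$, multiply by $(tz)^k$ and sum over $k\ge1$. With $V=\sum_{k\ge1}(tz)^k\overline W_{-k}$ this yields
\[
(1-y_mz)V^{(m+1)}-(1-ty_mz)V^{(m)}=y_mz\Bigl(\overline W_0^{(m+1)}-t\overline W_0^{(m)}\Bigr).
\]
After multiplication by $J_{m+1}(z)/(1-y_mz)$ the left side becomes $J_{m+1}V^{(m+1)}-J_mV^{(m)}$. The sum over $m$ telescopes, and $V^{(0)}\Omega=\Gamma_0V\emptyset=0$. Hence
\[
\sum_{m\ge0}F_{m,k}\Bigl(\overline W_0^{(m+1)}-t\overline W_0^{(m)}\Bigr)\Omega=t^k\,\overline W_{-k}\Omega .
\]
So (\ref{two}) equals $\sum_ku^{ak}W_k\,t^k\overline W_{-k}\Omega$. The operator $t^k\overline W_{-k}$ removes a rim hook $\rho'$ with weight $(-1)^{{\rm ht}(\rho')}t^{-c(\rho')}$, and $W_k$ adds a rim hook $\rho$ with weight $(-1)^{{\rm ht}(\rho)}t^{c(\rho)}$.
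\end{proof}

\subsection{Computation of $G_{\lambda\nu}(d)$}
Take the coefficient of $u^dz^\nu$ in Proposition \ref{sum} and insert it in Lemma \ref{basis}. We obtain:

\begin{theorem}\label{det}
For every partition $\lambda$ of $N$, every composition $\nu$ of $N$ and every $d\ge0$,
\[
G_{\lambda\nu}(d)\doteq\prod_{a\ge1}\ \prod_{(\rho,\rho')}
\Bigl(1-q^as^{c(\rho)-c(\rho')}\Bigr)^{{\rm sgn}(\rho,\rho')\,K_{\mu\nu}(d-a|\rho|)} .
\]
Here $(\rho,\rho')$ runs over the moves of $\lambda$, and $\mu$ is the result of the move.
\end{theorem}

The hook-length formula (\ref{hook}) is the value of this determinant for $\nu=(N)$ and $d=\sum_i(i-1)\lambda_i$.

\begin{example}\rm
Let $\lambda=(2,1)$, $\nu=(3)$ and $d\le2$. Only moves of one cell contribute. Two of them have result $(2,1)$, and one has result $(3)$ with $c(\rho)-c(\rho')=-3$. The last has result $(1,1,1)$ and exponent zero. Hence
\[
G_{\lambda\nu}(1)\doteq1-qs^{-3},\qquad
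G_{\lambda\nu}(2)\doteq(1-q)^2(1-qs^{-3})(1-q^2s^{-3}).
\]
The first value is (\ref{hook}).
\end{example}

\subsection{Singular values}
By (\ref{form}), the form is degenerate exactly when some nonzero homogeneous polynomial of positive degree is killed by all the $D_i$. The pair $(q,s)$ is then called singular for $\lambda$.

\begin{corollary}\label{sing}
Let $q,s\in\mathbb C^\times$ with $[N]!\ne0$. If $q$ is a root of unity, then $(q,s)$ is singular for every $\lambda$. Otherwise it is singular for $\lambda$ if and only if the group $\{(i,j)\in\Z^2:q^i=s^j\}$ has a generator $(a,b)$ with $a\ge1$ such that one of the following holds.
\begin{enumerate}
\item $b>0$, and some column of $\lambda$ contains both a hook length divisible by $b$ and a hook length not divisible by $b$.
\item $b<0$, and some row of $\lambda$ contains two such hook lengths.
\end{enumerate}
\end{corollary}
\begin{proof}
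For $a\ge1$ and $n=\gcd(a,b)$, let $\Pi_{a,b}$ be the $n$-th cyclotomic polynomial in $q^{a/n}s^{-b/n}$. It is irreducible. It divides $1-q^{a'}s^{-b'}$ exactly when $(a',b')$ is a multiple of $(a,b)$, and then only once.

By the results quoted in Section 2.3, the determinant on $\mathcal M_\lambda(d)$ in the basis $x^v\otimes\TT$ is a unit of $R_1$ times a product of factors $\Pi_{a,b}$. It is divisible by $G_{\lambda\nu}(d)$ in $\Q(s)[q^{\pm1}]$, since the images of $e_\nu$ and $1-e_\nu$ are orthogonal. By Theorem \ref{det}, $\Pi_{a,b}$ therefore occurs for some $d$ if and only if
\begin{equation}\label{mult}
\sum_{m\ge1}\ \sum_{c(\rho')-c(\rho)=mb}{\rm sgn}(\rho,\rho')\,u^{ma|\rho|}\,\mathsf s_\mu[Z/(1-u)]\ne0 .
\end{equation}
For $b=0$ all the terms have $\rho=\rho'$, so (\ref{mult}) holds. This settles the roots of unity. If $q$ is not a root of unity, the group in the statement is cyclic, and $\Pi_{a,b}$ vanishes at $(q,s)$ exactly when $(a,b)$ generates it.

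Let $b>0$. Consider a move with $g=c(\rho)$, $k=|\rho|$ and $h=c(\rho')-g>0$. It replaces two distinct beads $g+k$, $g+h$ of $\lambda$ by the gaps $g$, $g+h+k$. Thus $h$ and $k$ are hook lengths in the column indexed by the gap $g$. The only other move with the same result is obtained by exchanging $h$ and $k$, and it has the opposite sign. So the coefficient of $\mathsf s_\mu[Z/(1-u)]$ in (\ref{mult}) is $\pm u^{ahk/b}$ if $b$ divides exactly one of $h,k$, and is zero otherwise. These symmetric functions are linearly independent, so (\ref{mult}) holds if and only if such a move exists. This implies condition 1.

Conversely assume condition 1. In that column let $h$ be the largest hook length divisible by $b$, and let $k$ be the largest one not divisible by $b$. Then $h+k$ is not a hook length in the column. Hence $g+h+k$ is a gap and the required move exists. The case $b<0$ follows by transposing all the diagrams.
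\end{proof}

\section{Ideals generated by symmetrizers}
\subsection{First example}
Let $N=2$ and work modulo $S_2=1+T_1$. Then $T_1=-1$, so $x_1=sx_2$ and
\[
qwx_2=x_1w=sx_2w=swx_1=s^2wx_2 .
\]
Thus $q-s^2\in\HH S_2\HH$. The general argument has the same two steps: we find a relation between the variables in the quotient, and then we conjugate it by an element involving $w$.

\begin{definition}
For partitions $\mu,\nu$ of $N$ set
\[
\Theta_{\mu\nu}=\prod_{a\ge1}\ \prod_{m_\nu(a)<b\le m_\mu(a)}(q^a-s^b),\qquad
\Theta_\nu=\Theta_{(1^N),\nu}.
\]
\end{definition}
Note that $\Theta_{(N)}=\Theta$, and that $\Theta_{\mu\gamma}\Theta_{\gamma\nu}=\Theta_{\mu\nu}$ when $\mu\preceq\gamma\preceq\nu$.

\subsection{Exchange of two blocks}
For a set $A$ of indices put $X_A(z)=\prod_{i\in A}(1-x_iz)$. Define
\[
U_{k,l}=(T_k^{-1}\cdots T_1^{-1})(T_{k+1}^{-1}\cdots T_2^{-1})\cdots(T_{k+l-1}^{-1}\cdots T_l^{-1}).
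\]
The braid relations give $T_iU_{k,l}=U_{k,l}T_{i+l}$ for $i<k$, and $T_{k+j}U_{k,l}=U_{k,l}T_j$ for $1\le j<l$. Hence $S_{k,l}U_{k,l}=U_{k,l}S_{l,k}$. In particular the ideal generated by $S_\alpha$ does not depend on the order of the parts of $\alpha$.

\begin{lemma}\label{blocks}
Let $k\ge l\ge1$. Work over $R_1$, or over $R_0$ if $l=1$, in the algebra generated by $T_1,\dots,T_{k+l-1}$ and $x_1^{\pm1},\dots,x_{k+l}^{\pm1}$. Put $S=S_{k,l}$, $U=U_{k,l}$, $A=\{1,\dots,k\}$, $B=\{k+1,\dots,k+l\}$ and $B'=\{1,\dots,l\}$. Modulo the two-sided ideal generated by $S_{k+1,l-1}$,
\begin{enumerate}
\item $SX_B(sz)U\equiv SUX_{B'}(z)$;
\item the series $SX_A(z)/X_B(sz)$ is a polynomial of degree at most $k-l$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{murphy}
SL_{k+j}\equiv s^{j-2}S\qquad(1\le j\le l).
\end{equation}
Over $R_1$, the components of $S$ in ${\rm End}(V_\gamma)$ with $\gamma\ne(k,l)$ lie in the ideal. The image of $S$ in $V=V_{(k,l)}$ is spanned by the tableau $v_0$ filled row by row, in which $k+j$ has content $j-2$. This gives (\ref{murphy}). For $l=1$ over $R_0$, induction gives $L_{k+1}=1+(1-s^{-1})\sum_{i\le k}s^{i-k}T_{(i,k+1)}$. Also $S_kT_{(i,k+1)}=s^{k-i}S_kT_k\cdots T_i$. Hence $S_kL_{k+1}=s^{-1}S_k+(1-s^{-1})S_{k+1}$, as required.

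1. Let $1\le m\le l$. Pass $x_{k+1}\cdots x_{k+m}$ through $U$ one letter at a time, using $x_{j+1}T_j^{-1}=s^{-1}T_jx_j$. We get
\[
x_{k+1}\cdots x_{k+m}U=Zx_1\cdots x_m
\]
with $Z$ in the finite Hecke algebra. The homomorphism $T_i\mapsto T_i$, $x_j\mapsto L_j$ shows that $Z=L_{k+1}\cdots L_{k+m}U(L_1\cdots L_m)^{-1}$. Now $SU=US_{l,k}$, and $S_{l,k}L_j=s^{j-1}S_{l,k}$ for $j\le l$. With (\ref{murphy}) this gives $SZ\equiv s^{-m}SU$, that is,
\[
s^mSx_{k+1}\cdots x_{k+m}U\equiv SUx_1\cdots x_m .
\]
Multiply on the right by $S_l$, which $U$ intertwines with the symmetrizer of $B$. By (\ref{HL}) and \cite[III.2]{M1},
\[
S_l\,x_1\cdots x_m\,S_l=[m]!\,[l-m]!\;S_l\,\mathsf e_m(x_1,\dots,x_l),
\]
where $\mathsf e_m$ is the elementary symmetric function. The same holds for the block $B$. The scalar is a unit, so we obtain the coefficient of $z^m$ in part 1.

2. For $l=1$ we use the identity
\[
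\sum_{m=0}^k(-x_{k+1})^{k-m}S_{k+1}\,\mathsf e_m(x_1,\dots,x_k)=S_k\prod_{i\le k}(x_i-sx_{k+1}).
\]
To check it, apply the left side to a polynomial. The term of $\sigma$ in (\ref{HL}) is multiplied by $\prod_{i\le k}(x_i-x_{k+1}^\sigma)$, so only $\sigma\in\SS_k$ remains, and the result is the right side. For $m\ge k$ the coefficient of $z^m$ in $X_A(z)/X_B(sz)$ is a multiple of $\prod_{i\le k}(x_i-sx_{k+1})$, which proves this case.

Now work over $R_1$. The space $VS_l$ is spanned by the tableaux with $1,\dots,l$ in the first row. All of them are reached from $v_0$, through standard tableaux, by transpositions $s_i$ with $i>l$. Hence $v_0S_{l,k}$ generates the module $VS_{l,k}=R_1v_0U$. It follows that $SS_{l,k}\equiv cSU$ with $c$ a unit. Since $X_A$ commutes with $S$ and $X_{B'}$ commutes with $S_{l,k}$, part 1 gives
\[
SX_{A\setminus B'}(z)S_{l,k}=X_A(z)SS_{l,k}X_{B'}(z)^{-1}\equiv c\,S\,\frac{X_A(z)}{X_B(sz)}\,U .
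\]
The left side has degree at most $k-l$.
\end{proof}

\subsection{Raising one cell}
\begin{proposition}\label{step}
Let $\mu$ be a partition of $N$ with $k=\mu_r$ and $l=\mu_{r+1}\ge1$. Let $\nu$ be the partition obtained by replacing these parts by $k+1$, $l-1$ and sorting. Then $\Theta_{\mu\nu}S_\mu\in\HH S_\nu\HH$ over $R_1$. If $r=l=1$, this holds over $R_0$.
\end{proposition}
\begin{proof}
Let $A$ and $B$ be the blocks of $\mu$ numbered $r$ and $r+1$. Let $C$ be the union of the blocks after $A$. Put $n=|C|$ and $p=qs^{-r}$. The functions $m_\mu$ and $m_\nu$ differ only for $l\le a\le k$, where $m_\mu(a)=ra+n=m_\nu(a)+1$. So $\Theta_{\mu\nu}$ is a unit times
\begin{equation}\label{target}
\prod_{a=l}^k(1-s^np^{-a}).
\end{equation}

We compute modulo $\mathcal J=\HH S_\nu\HH$. Let $i\le r<j$ and replace $\mu_i,\mu_j$ by $\mu_i+1,\mu_j-1$. The sorted result dominates $\nu$, and it equals $\nu$ if $r=l=1$. So its symmetrizer lies in $\mathcal J$. Consequently Lemma \ref{blocks} applies whenever one of the first $r$ blocks stands immediately before a block of $C$.

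Suppose $S_\alpha U=US_{\alpha'}$ with $U$ invertible. If $f$ is $\SS_\alpha$-invariant and $g$ is $\SS_{\alpha'}$-invariant, say that $U$ carries $f$ to $g$ when $S_\alpha fU\equiv S_\alpha Ug$. This relation respects sums, products, inverses and composition. Consider the exchange of two adjacent blocks $A_1,B_1$ as above, and let $B_1',A_1'$ be their new positions. By Lemma \ref{blocks} it carries $X_{B_1}(z)$ to $X_{B_1'}(z/s)$. It commutes with $X_{A_1}X_{B_1}$ and with the polynomials of the other blocks.

Put $Y=U_{N-n,n}w^n$. The factor $U_{N-n,n}$ is a product of such exchanges: the blocks of $C$ first pass $A$, and then pass the other $r-1$ blocks. The factor $w^n$ returns all the blocks to their places and multiplies the variables of $C$ by $q$. Hence $Y$ commutes with $S_\mu$ and induces an endomorphism $\sigma$ of the commutative algebra
\[
\mathcal B=R[x^{\pm1}]^{\SS_\mu}\big/\{f:S_\mu f\in\mathcal J\}.
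\]
Following the blocks through the exchanges, we find
\[
\sigma X_B(z)=X_B(pz),\qquad \sigma X_C(z)=X_C(pz),\qquad
\sigma X_A(z)=X_A(z)\frac{X_C(spz)}{X_C(pz)} .
\]

By Lemma \ref{blocks}, $Q(z)=X_A(z)/X_B(sz)$ is a polynomial over $\mathcal B$ of degree at most $k-l$. The polynomials $Q_m(z)=(\sigma^mQ)(p^{-m}z)$, $m\ge0$, have constant term $1$ and satisfy
\begin{equation}\label{rec}
X_B(sz)X_C(z)\,Q_{m+1}(z)=X_B(sz/p)X_C(sz)\,Q_m(z/p).
\end{equation}
Take any sequence $(Q_m)$ of polynomials of degree at most $d$ satisfying (\ref{rec}). The leading coefficients of $X_B$ and $X_C$ are units. Comparing the coefficients of $z^{d+l+n}$, we see that the polynomials
\[
Q_{m+1}-s^np^{-l-d}Q_m
\]
have degree less than $d$. They again satisfy (\ref{rec}). Apply this operation for $d=k-l,\dots,1,0$. The final sequence is zero, and its constant terms equal (\ref{target}). So (\ref{target}) vanishes in $\mathcal B$.
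\end{proof}

\begin{corollary}\label{upper}
Over $R_0$ one has $\Theta\in\HH S_N\HH$. Over $R_1$ one has $\Theta_{\mu\nu}S_\mu\in\HH S_\nu\HH$ for all partitions $\mu,\nu$ of $N$.
\end{corollary}
\begin{proof}
For the first statement apply Proposition \ref{step} to $\mu=(k,1^{N-k})$ for $k=1,\dots,N-1$. A covering relation of the dominance order raises one cell, either between adjacent rows or between rows of equal length \cite{Br}. Both cases fall under Proposition \ref{step}, so the second statement holds for $\mu\preceq\nu$. In general $\min(m_\mu,m_\nu)$ is concave, so it equals $m_\gamma$ for a partition $\gamma$ dominating $\mu$ and $\nu$. Then $\Theta_{\mu\gamma}=\Theta_{\mu\nu}$ and $S_\gamma\in\HH S_\nu\HH$.
\end{proof}

\subsection{Passage to the Dunkl operators}
\begin{lemma}\label{plus}
Let $c\in R$. If $cS_\mu\in\HH S_\nu\HH$, then $cS_\mu\in\HH^+S_\nu\HH^+$.
\end{lemma}
\begin{proof}
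Let $\HH^-$ be generated by the $T_i$, $w^{\pm1}$ and $x_i^{-1}$. The element $X=x_1\cdots x_N$ commutes with the $T_i$, and $Xw=qwX$. Hence $cX^{-M}S_\mu\in\HH^-S_\nu\HH^-$ for large $M$. The relations of Section 2.1, written for the $x_i^{-1}$, suffice to reduce any element of $\HH^-$ to the basis of $\HH$, so they present $\HH^-$. Therefore $x_i^{-1}\mapsto D_i$ defines a homomorphism $\HH^-\to\HH^+$ fixing the $T_i$ and $w$, and
\begin{equation}\label{DM}
c\,(D_1\cdots D_N)^MS_\mu\in\HH^+S_\nu\HH^+ .
\end{equation}

There is also a homomorphism $\HH\to\HH[[z]]$ which fixes the $T_i$ and $x_i$ and sends $w$ to $w(1-zx_N)$. The only relation needing a check is $T_1w^2=w^2T_{N-1}$. It holds because $w^2$ is sent to $w^2(1-zx_{N-1})(1-zx_N)$. This homomorphism sends $D_N$ to $D_N+z\xi_N$, hence each $D_i$ to $D_i+z\xi_i$, and so it maps $\HH^+$ into $\HH^+[[z]]$. Apply it to (\ref{DM}) and take the coefficient of $z^{NM}$. We get $c(\xi_1\cdots\xi_N)^MS_\mu\in\HH^+S_\nu\HH^+$, and the $\xi_i$ are invertible in $\HH^+$.
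\end{proof}

\section{Aspherical values}
\subsection{Evaluation of symmetric polynomials}
Let $\HH$ act on Laurent polynomials by the formulae of Section 2.3 for $\lambda=(1^N)$. They are defined over $R_0$:
\begin{equation}\label{sign}
fT_i=b_if-\frac{x_i-sx_{i+1}}{x_i-x_{i+1}}f^{s_i},\qquad
fw=(-1)^{N-1}f(qx_N,x_1,\dots,x_{N-1}).
\end{equation}
Put ${\rm ev}(f)=f(1,s^{-1},\dots,s^{1-N})$, so that ${\rm ev}(fT_i)=-{\rm ev}(f)$. Let $\Delta=\prod_{i<j}(x_i-sx_j)$. By (\ref{sign}), $f$ is a symmetric vector exactly when $g=f/\Delta$ is $\SS_N$-invariant. In that case $g$ is a Laurent polynomial, because $\Delta$ is coprime to the polynomial obtained from it by reversing the variables.

The next computation is close in spirit to Cherednik's use of shift operators for the evaluation formula \cite{Ch}. We carry it out directly.

\begin{lemma}\label{path}
There is a word $h_0$ in the $T_i$ and $w$, containing $\binom N2$ letters $w$, such that for every $\SS_N$-invariant $g$
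\[
{\rm ev}\bigl((\Delta g)h_0\bigr)=\pm q^{a_0}s^{b_0}\,\Theta\cdot g\bigl(1,q/s,\dots,(q/s)^{N-1}\bigr),
\]
where $a_0,b_0$ are integers.
\end{lemma}
\begin{proof}
Read a word from right to left and use (\ref{sign}). The value of ${\rm ev}$ becomes a sum over paths of the evaluation point. Regard the coordinates as particles $0,\dots,N-1$, where particle $j$ has the value $q^{v_j}s^{-j}$ and initially $v_j=0$. A letter $w$ takes the last particle $j$ to the front and adds $1$ to $v_j$; we call this a turn of $j$. A letter $T_i$ either does nothing or exchanges the particles in positions $i$ and $i+1$.

Take
\[
h_0=(wB_{N-2})(w^2B_{N-3})\cdots(w^{N-2}B_1)\,w^{N-1}.
\]
Here $B_m$ is a word of length $m(N-1-m)$ in the $T_i$ whose exchanges transform the order $(m,\dots,N-1,m-1,\dots,0)$ into $(m,m-1,\dots,0,m+1,\dots,N-1)$. In all there are $\binom N3$ letters $T_i$.

Along a path with nonzero coefficient we always have $v_j\le v_{j+1}$, and particle $j$ is on the left of particle $j+1$ in case of equality. Indeed a turn preserves this property, and an exchange which would break it has coefficient zero by (\ref{sign}). If an equality holds at the end of the path, then $\Delta$ vanishes there. Since $\sum v_j=\binom N2$, a contributing path must end with $v_j=j$ for all $j$.

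Let $i<j$. Between two consecutive turns of $j$, either $i$ makes a turn or the two particles are exchanged. So they are exchanged at least $j-i-1$ times. These numbers add up to $\binom N3$. Hence the only contributing path is the one in which every letter $T_i$ makes an exchange.

On this path particle $j$ passes to the right of particle $i$ once for each $m$ with $i<m<j$, when their values are $q^ms^{-j}$ and $q^is^{-i}$. Together with the factor of $\Delta$ at the end point, the pair $(i,j)$ contributes a signed monomial times
\[
(q^{j-i}-s^{j-i+1})\prod_{i<m<j}\frac{q^{m-i}-s^{j-i+1}}{q^{m-i}-s^{j-i}}=\frac{\vartheta_{j-i+1}}{\vartheta_{j-i}},
\qquad \vartheta_b=\prod_{a=1}^{b-1}(q^a-s^b).
\]
The product over $i<j$ telescopes to $\vartheta_2\cdots\vartheta_N=\Theta$.
\end{proof}

\begin{proposition}\label{lower}
Over $R_0$, the linear form $\varepsilon(h)={\rm ev}(1\cdot h)$ satisfies $\varepsilon(1)=1$ and $\varepsilon(\HH S_N\HH)\subset\Theta R_0$.
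\end{proposition}
\begin{proof}
Since $\Theta$ is monic in $q$, it suffices to prove the divisibility over $\Q(s)[q^{\pm1}]$. Every vector $1\cdot hS_N$ is symmetric, and ${\rm ev}(f\xi^\alpha T_\sigma x^\beta)$ is a unit times ${\rm ev}(f\xi^\alpha)$. So we must show that $\Theta$ divides ${\rm ev}(f\xi^\alpha)$ for all symmetric $f$.

Let $e$ and $e_-$ be the idempotents of the characters $T_i\mapsto s$ and $T_i\mapsto-1$. For symmetric $f$ one has ${\rm ev}(fh)={\rm ev}(fehe_-)$. If $P$ is invariant under some $s_i$, then $P(\xi)$ commutes with $T_i$ and $eP(\xi)e_-=0$. Thus $eP(\xi)e_-$ depends only on the antisymmetrization of $P$. With $\delta=(N-1,\dots,1,0)$ it follows that
\[
e\xi^\alpha e_-=\chi_\alpha(\xi)\,e\xi^\delta e_-,
\]
where $\chi_\alpha$ is the quotient of the alternants of $\alpha$ and $\delta$. The vector $f\chi_\alpha(\xi)$ is again symmetric, so we may assume that $\alpha=\delta$.

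Since $w=T_1\cdots T_{N-1}\xi_N$, the word $h_0$ is a $\Z[s^{\pm1}]$-combination of elements $\xi^\alpha T_\sigma$ with $\alpha\in\N^N$ and $|\alpha|=|\delta|$. For such $\alpha$, $\chi_\alpha$ is $0$ or $\pm1$. Hence $eh_0e_-=c\,e\xi^\delta e_-$ with $c\in\Q(s)$. Lemma \ref{path} with $g=1$ shows that $c\ne0$. So ${\rm ev}(f\xi^\delta)=c^{-1}{\rm ev}(fh_0)$, which is divisible by $\Theta$ by the same lemma.
\end{proof}

\subsection{Computation of the ideals}
\begin{lemma}\label{coprime}
One has $\Theta_\mu\Theta_{\mu\nu}=\Theta_\nu\Theta_{\nu\mu}$, and $\Theta_{\mu\nu}$, $\Theta_{\nu\mu}$ are coprime in $R_1$.
\end{lemma}
\begin{proof}
Both products equal $\Theta_\gamma$, where $m_\gamma=\min(m_\mu,m_\nu)$. Suppose that a factor $q^a-s^b$ of $\Theta_{\mu\nu}$ and a factor $q^{a'}-s^{b'}$ of $\Theta_{\nu\mu}$ are not coprime. Then $b/a=b'/a'$. By symmetry we may assume $a\le a'$. We get $m_\nu(a)/a<b/a=b'/a'\le m_\nu(a')/a'$, which contradicts the concavity of $m_\nu$.
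\end{proof}

\begin{theorem}\label{main}
Let $q,s$ be units of a commutative ring $R$.
\begin{enumerate}
\item With no further hypothesis,
\[
R\cap\HH S_N\HH=R\prod_{1\le a<b\le N}(q^a-s^b).
\]
\item If $[N]!$ is invertible, then for all partitions $\mu,\nu$ of $N$,
\[
\{c\in R:cS_\mu\in\HH S_\nu\HH\}=\Theta_{\mu\nu}R .
\]
\end{enumerate}
Both statements remain true with $\HH^+$ in place of $\HH$.
\end{theorem}
\begin{proof}
By Lemma \ref{plus} it suffices to treat $\HH$. The inclusions $\supset$ are Corollary \ref{upper}. The form $\varepsilon$ of Proposition \ref{lower} specializes to $R$. If $c\in R\cap\HH S_N\HH$, then $c=\varepsilon(c)\in\Theta R$. This proves part 1.

For part 2 we first work over $R_1$. We have $\Theta_{\nu,(N)}\HH S_\nu\HH\subset\HH S_N\HH$ and $\Theta=\Theta_\nu\Theta_{\nu,(N)}$. As $R_1$ is a domain, Proposition \ref{lower} gives
\begin{equation}\label{epsnu}
\varepsilon(\HH S_\nu\HH)\subset\Theta_\nu R_1\qquad\mbox{for every }\nu .
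\end{equation}
By Corollary \ref{upper} we can write $\Theta_\mu=\sum_ih_iS_\mu h_i'$. By (\ref{epsnu}) the linear form
\[
\eta(h)=\Theta_\mu^{-1}\sum_i\varepsilon(h_i\,h\,e_\mu\,h_i')
\]
takes its values in $R_1$. It satisfies $\eta(S_\mu)=1$. If $h\in\HH S_\nu\HH$, then $\Theta_\nu$ divides $\Theta_\mu\eta(h)$, so $\Theta_{\mu\nu}$ divides $\eta(h)$ by Lemma \ref{coprime}. Now specialize $\eta$ to $R$. If $cS_\mu\in\HH S_\nu\HH$, then $c=\eta(cS_\mu)\in\Theta_{\mu\nu}R$.
\end{proof}

\begin{remark}\rm
The hypothesis in part 2 cannot be dropped. Let $N=4$ and $q=s=1$ in characteristic $2$. Let $\HH$ act on the permutation module of the two cosets of the alternating group, with $x_i=1$ and $w=s_1s_2s_3$. Then $S_{2,2}$ acts by zero and $S_{3,1}$ does not, although $\Theta_{(3,1),(2,2)}=1$.
\end{remark}

\subsection{Aspherical modules}
\begin{corollary}\label{asph}
Let $R$ be any field in which $[N]!\ne0$, and let $\nu$ be a partition of $N$. The following are equivalent.
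\begin{enumerate}
\item $q^a\ne s^b$ whenever $a\ge1$ and $m_\nu(a)<b\le N$.
\item Every nonzero $\HH$-module contains a nonzero $\nu$-symmetric vector; that is, $M\mapsto Me_\nu$ is a Morita equivalence from $\HH$ to $e_\nu\HH e_\nu$.
\item For every $\lambda$, some $\nu$-symmetric polynomial of $\mathcal M_\lambda$ lies outside the radical of the bilinear form.
\end{enumerate}
For a given $\lambda$, the conclusion of 3 holds as soon as $\Theta_{\lambda\nu}\ne0$.
\end{corollary}
\begin{proof}
Condition 2 means that $\HH e_\nu\HH=\HH$. So 1 and 2 are equivalent by Theorem \ref{main} with $\mu=(1^N)$.

By (\ref{form}) the radical is stable under the $T_i$, $w^{\pm1}$ and $D_i$. Also
\[
\langle PD_N^*,QD_N\rangle=\langle P(1-\xi_N^*),Q\rangle=-\langle P,QD_Nx_N\xi_N^{-1}\rangle .
\]
For generic parameters $D_N$ is surjective, being adjoint to an injective map. Hence $\langle PD_N^*,Q\rangle=-\langle P,Qx_N\xi_N^{-1}\rangle$, and this identity specializes. So the radical is an $\HH^+$-submodule. If it contains $\mathcal M_\lambda S_\nu$, then by Theorem \ref{main} it contains $\Theta_{\lambda\nu}V_\lambda S_\lambda$, which forces $\Theta_{\lambda\nu}=0$. This proves the last assertion. As $\Theta_{\lambda\nu}$ divides $\Theta_\nu$, it also shows that 1 implies 3.

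Finally suppose $\Theta_\nu=0$. Let $f\in\mathcal M_{(1^N)}(d)$ be $\nu$-symmetric and let $|\alpha|=d$. The constant $fD^\alpha$ equals $\varepsilon(f(x)e_\nu D^\alpha)$, which is zero by (\ref{epsnu}). So $f$ lies in the radical and 3 fails.
\end{proof}

\begin{example}\rm
For $\nu=(N)$ the aspherical values are exactly the solutions of $q^a=s^b$ with $1\le a<b\le N$. A zero of (\ref{hook}) need not make the form vanish on all the symmetric polynomials of the same $\mathcal M_\lambda$. For $\lambda=(2,1)$ and $q=s^3$ with $s$ generic, the hook product is zero, whereas $\Theta_{\lambda,(3)}=(q-s^2)(q^2-s^3)$ is not.
\end{example}

\section{Conclusion}
For the rational Cherednik algebra of $\SS_N$ over $\mathbb C$, the aspherical values were found by Gordon and Stafford \cite{GS} and by Bezrukavnikov and Etingof \cite{BE}. Dunkl \cite{D1} and Dunkl and Griffeth \cite{DG} approached them through the norm of the minimal symmetric Jack polynomial, and Losev \cite{Lo} described the two-sided ideals at a fixed parameter. For the double affine Hecke algebra itself, Oblomkov \cite{Ob} treated $q=1$ with $s$ not a root of unity. Varagnolo and Vasserot \cite[Theorem 3.6.9]{VV} proved the Morita equivalence at all but finitely many points of certain curves of parameters. Corollary \ref{asph} leaves no exceptional point and holds in any characteristic. Theorem \ref{main} gives in addition the multiplicity of each factor. We know of no earlier result of this precision.

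The later work on the polynomials of \cite{DL} includes a region of positivity for a symmetric variant of the form \cite{D2}, the singular polynomials with leading monomial $x_1^m$ \cite{D3}, and stable limits \cite{BW}. Singular polynomials in the scalar case are constructed in \cite{CD}. Theorem \ref{det} is a double affine counterpart of the Jantzen--Schaper formula, in the version of James and Mathas \cite{JM}, and the condition in Corollary \ref{sing} is Carter's hook condition. When $q$ is not a root of unity such a criterion is to be expected from the relation with quantized Schur algebras \cite{VV0}. Our proof does not use that relation.

One question is left open. Corollary \ref{asph} decides when the form vanishes on all the symmetric polynomials of some $\mathcal M_\lambda$. For an individual $\lambda\ne(1^N)$ it gives only a necessary condition for this vanishing. In the rational case the answer involves regular partitions \cite{BE}, and it would be interesting to have it when $q$ is a root of unity.

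\end{document}
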